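\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ex}{\mathcal{E}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\logit}{logit}

\title{Mixtures of odds ratios determine when marginal and conditional treatment rankings can conflict: exact conditions and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
With a non-collapsible effect measure, marginal and population-average conditional effects can rank treatments differently. Phillippo et al.\ proved that this requires the individual-level effects of two treatments to cross within the population. Their condition is only necessary. It considers two treatments at a time, ignores the size of the crossing, and does not bound the resulting conflict.

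In this paper, we give necessary and sufficient conditions for any number of treatments and any covariate distribution. Under the logit link, a treatment can be marginally best for some prognostic structure if and only if no fixed mixture of its competitors has an average odds ratio against it of at most one for every individual. For each bound on the spread of baseline risk, we find the exact largest margin by which it can win, in terms of expectiles of these mixtures. We determine the log-concave links to which this result extends, and we characterise the attainable complete rankings for every link. For a given logistic model with normal covariates, a conflict occurs at some baseline risk exactly when the non-zero conditional effect is smaller in size than half the difference between the variances of the two linear predictors. We also give versions for survival outcomes.

\paragraph{Keywords} non-collapsibility; effect modification; treatment rankings; sharp bounds

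\section{Introduction}

A decision-maker choosing one treatment for a whole population must summarise effects that differ between patients. One option is to average the individual log odds ratios, which gives a population-average conditional effect. Another is to average the event probabilities and then compare them, which gives a marginal effect. If there is no effect modification, the marginal odds ratio is attenuated but points in the same direction as the conditional one \cite{Gail,Neuhaus,Daniel}, and the choice does not affect the ranking.

Phillippo et al.\ \cite{Phillippo} showed by example that the two rankings can disagree under effect modification. They also proved that two treatments can change places only if each is better than the other for some individuals. Later work has examined the consequences of non-collapsibility for transportability \cite{Chandler} and for cost-effectiveness models \cite{Jansen}. Xu et al.\ \cite{Xu} studied how the odds ratio behaves when two subgroups are combined, including its approximation by a weighted average for rare events. To our knowledge, it has remained open how much crossing a conflict needs, how large the conflict can be, and which rankings of three or more treatments are possible.

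The closest mathematical result comes from the economics of risk. Mu et al.\ \cite[Theorem 1]{Mu} showed that adding a gamble to an independent background risk gives a stochastic improvement when an exponential moment of the gamble is at most one. If the link function is read as the background risk, this settles the sign question for two treatments when all patients have the same risk on one of them. Our proofs use their comparison with an exponential function. The new difficulty is that baseline risk varies between patients and may be related in any way to their treatment effects.

In this paper, we answer all three questions. We first define the estimands and state the results. We then work through examples, interpret the conditions, and consider survival outcomes, before closing with recommendations and a discussion. Proofs are in the appendices.

\section{Defining estimands and prognostic heterogeneity}

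Consider a harmful binary event and finitely many treatments. An individual with covariates $x$ has event probability $\pi_k(x)=F(\eta_k(x))$ on treatment $k$. Here $F=g^{-1}$ is a continuous, strictly increasing inverse link from $\R$ onto $(0,1)$. Expectations $\E$ are over the covariate distribution in the target population. The individual-level, population-average conditional and marginal effects of $b$ against $a$ are
\[
\gamma_{ab}(x)=\eta_b(x)-\eta_a(x),\qquad d_{ab}=\E\gamma_{ab},\qquad \Delta_{ab}=g(\bar\pi_b)-g(\bar\pi_a),
\]
where $\bar\pi_k=\E\pi_k$ and the $\gamma_{ab}$ are integrable. Treatment $a$ is \emph{marginally best} if $\Delta_{ak}>0$ for all $k\ne a$, and \emph{conditionally best} if $d_{ak}>0$ for all $k\neq a$. Two treatments are in \emph{conflict} if $d_{ab}\Delta_{ab}<0$. The theorem of \cite{Phillippo} states that a conflict requires $\gamma_{ab}$ to take both signs.

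We call $\eta_a$, including its intercept, the \emph{prognostic score} on treatment $a$. As in \cite{Phillippo}, it need not be linear in $x$. Changing the score while holding every $\gamma_{ak}$ fixed leaves all conditional estimands unchanged, but moves the marginal ones. We ask how far they can move.

Knowledge about prognosis is described by a non-empty class $\U$ of measurable scores. We call $\U$ \emph{contraction-closed} if $\phi(U)\in\U$ whenever $U\in\U$ and $\phi:\R\to\R$ is 1-Lipschitz. Such a class contains all constants and allows any change of intercept. The main example is
\[
\U_r=\{U:\esssup U-\essinf U\le r\},\qquad 0\le r\le\infty .
\]
Under the logit link, $\U_r$ says that the odds of the event on treatment $a$ differ between patients by a factor of at most $e^r$. The class $\U_\infty$ is unrestricted. Another example is the class of all $\ell$-Lipschitz functions of the covariates.

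For a positive integrable random variable $R$ and $r<\infty$, let $\Ex_r(R)$ be the unique solution $z$ of
\begin{equation}\label{eq:expectile}
e^r\,\E(R-z)_+=\E(z-R)_+ .
\end{equation}
This is the expectile of $R$ at level $e^r/(1+e^r)$ \cite{Newey}. Thus $\Ex_0(R)=\E R$, and we set $\Ex_\infty(R)=\esssup R$. The left side of \eqref{eq:expectile} minus the right side is strictly decreasing in $z$. Throughout, $\lambda$ denotes a vector of non-negative weights summing to one.

\section{Exact conditions for conflicting rankings}

\subsection{Rare events give the largest winning margin}

Our main result determines which treatments can be marginally best, and by how much.

\begin{theorem}\label{thm:main}
Use the logit link, and fix the covariate distribution and the individual-level effects. For a treatment $a$ and a contraction-closed class $\U$, put
\[
\Lambda(\U)=\sup_{W\in\U,\ W\text{ bounded}}\ \min_{k\ne a}\ \log\frac{\E e^{W+\gamma_{ak}}}{\E e^{W}} .
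\]
\begin{enumerate}
\item[(i)] Treatment $a$ is marginally best for some $\eta_a\in\U$ if and only if $\Lambda(\U)>0$. In that case
\[
\sup_{\eta_a\in\U}\ \min_{k\ne a}\Delta_{ak}=\Lambda(\U).
\]
\item[(ii)] If $\E e^{\gamma_{ak}}<\infty$ for all $k$, then for every $0\le r\le\infty$,
\begin{equation}\label{eq:main}
\Lambda(\U_r)=\min_\lambda\ \log\Ex_r(R_\lambda),\qquad R_\lambda(x)=\sum_{k\ne a}\lambda_k e^{\gamma_{ak}(x)} .
\end{equation}
\end{enumerate}
In particular, under the moment condition in (ii), $a$ can be marginally best for some unrestricted score if and only if there is no $\lambda$ with $R_\lambda\le1$ almost surely.
\end{theorem}

The moment condition costs nothing. A competitor with $\E e^{\gamma_{ak}}=\infty$ contributes $+\infty$ to the minimum defining $\Lambda$, and can be deleted. Since the conditional ranking does not depend on the score, a conditionally best treatment can be displaced by a different marginally best treatment exactly when one of its competitors has $\Lambda>0$.

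\subsection{Sharp thresholds for two treatments}

For finite $r,s\ge0$, define
\[
T(r,s)=\max_{0\le p\le1}\left\{\log\frac{1-p+pe^{r+s}}{1-p+pe^{r}}-ps\right\}.
\]

\begin{corollary}\label{cor:two}
Use the logit link, and write $\gamma=\gamma_{ab}$, $d=d_{ab}$ and $\Delta=\Delta_{ab}$.
\begin{enumerate}
\item[(i)] Suppose that $d<0$, $\E e^\gamma<\infty$ and $r<\infty$. A conflict occurs for some $\eta_a\in\U_r$ if and only if
\begin{equation}\label{eq:two}
e^r\,\E(e^\gamma-1)_+>\E(1-e^\gamma)_+ ,
\end{equation}
and then $\sup\Delta=\log\Ex_r(e^\gamma)$. For $d>0$, replace $(\gamma,\Delta)$ by $(-\gamma,-\Delta)$.
\item[(ii)] If $\eta_a$ has range at most $r$ and $\gamma$ has range at most $s$, then every conflict satisfies
\[
|d|+|\Delta|\le T(r,s)\le s\tanh\frac{2r+s}{8}.
\]
\item[(iii)] If the covariates are standard normal in any dimension, $\eta_a$ is $\ell$-Lipschitz and $\gamma$ is $s$-Lipschitz, then every conflict satisfies
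\[
|d|+|\Delta|\le \ell s+s^2/2 .
\]
\end{enumerate}
The constants $T(r,s)$ and $\ell s+s^2/2$ are optimal. For each non-zero $d$ with $|d|$ below the constant, there are conflicts with $|d|+|\Delta|$ arbitrarily close to it.
\end{corollary}

Given only the range $s$, the crossing condition of \cite{Phillippo} excludes a conflict when $|d|\ge s$. Part (ii) excludes it as soon as $|d|\ge s(2r+s)/8$, which is of second order when $r$ and $s$ are small. Part (iii) applies to unbounded covariates, for which any linear interaction produces a crossing.

\subsection{Other link functions}

Call a link \emph{log-concave} if $f=F'$ is positive, continuously differentiable and log-concave. Its left-tail rate is
\[
\kappa=\lim_{u\to-\infty}\frac{f'(u)}{f(u)}=\sup_u\frac{f'(u)}{f(u)}\in(0,\infty].
\]
The logit and complementary log-log links have $\kappa=1$, and the probit link has $\kappa=\infty$.

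\begin{theorem}\label{thm:links}
Consider a log-concave link.
\begin{enumerate}
\item[(i)] If $\kappa<\infty$, define
\begin{equation}\label{eq:Lk}
\Lambda(\U)=\sup_{W\in\U,\ W\text{ bounded}}\ \min_{k\ne a}\ \frac1\kappa\log\frac{\E e^{\kappa(W+\gamma_{ak})}}{\E e^{\kappa W}} .
\end{equation}
When all $\E e^{\kappa\gamma_{ak}}$ are finite,
\begin{equation}\label{eq:Lkr}
\Lambda(\U_r)=\min_\lambda\ \frac1\kappa\log\Ex_{\kappa r}\Big(\sum_{k\ne a}\lambda_ke^{\kappa\gamma_{ak}}\Big).
\end{equation}
The conclusion of Theorem~\ref{thm:main}(i) always holds for $\U_\infty$. It holds for all populations and all contraction-closed classes if and only if $f'/f\ge-\kappa$ everywhere. This condition is met by every symmetric link.
\item[(ii)] If $\kappa=\infty$, the conclusion of Theorem~\ref{thm:main}(i) holds for every contraction-closed class, with $\Lambda=\min_{k\ne a}\esssup\gamma_{ak}$.
\end{enumerate}
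\end{theorem}

\subsection{Complete rankings under any link}

We next consider the whole ranking, and allow the level of baseline risk to be restricted as well as its spread. Fix the joint distribution of the effects $\gamma_k=\eta_k-\eta_0$ of treatments $k=1,\dots,K$ against a reference, which may be one of these treatments. Require $\eta_0$ to lie in a given interval $I$, but let it depend in any way on the effects and on further prognostic covariates. Let $\Pi_I$ be the set of attainable vectors $(\bar\pi_1,\dots,\bar\pi_K)$.

\begin{theorem}\label{thm:rank}
For every link, the following hold.
\begin{enumerate}
\item[(i)] The set $\Pi_I$ is convex. Its closure consists of the vectors $p$ such that
\[
\sum_k c_kp_k\le\E\sup_{u\in I}\sum_kc_kF(u+\gamma_k)\quad\text{for all }c\in\R^K .
\]
\item[(ii)] The ranking $\bar\pi_1<\dots<\bar\pi_K$ is attainable if and only if $\E\sup_{u\in I}Q_\lambda(u)>0$ for every $\lambda$, where
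\[
Q_\lambda(u)=\sum_{j=1}^{K-1}\lambda_j\{F(u+\gamma_{j+1})-F(u+\gamma_j)\}.
\]
For $I=\R$, it is unattainable if and only if some $\lambda$ gives, almost surely, $Q_\lambda(u)\le0$ for all $u$.
\item[(iii)] For $K=3$, the ranking is attainable if and only if treatment 1 can be best and treatment 3 can be worst, possibly under different scores.
\end{enumerate}
\end{theorem}

For $K=2$ and $I=\R$, part (ii) says that $\bar\pi_1<\bar\pi_2$ is attainable exactly when $\Pr(\gamma_{12}>0)>0$. This gives the theorem of \cite{Phillippo} together with its converse for unrestricted scores.

For three treatments under the logit link, with $I=\R$ and integrable odds ratios, part (iii) can be combined with Theorem~\ref{thm:main} for the event and for its complement. The ranking is then attainable exactly when neither
\[
\theta e^{\gamma_{12}}+(1-\theta)e^{\gamma_{13}}\le1
\qquad\text{nor}\qquad
\theta e^{\gamma_{13}}+(1-\theta)e^{\gamma_{23}}\le1
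\]
holds almost surely for any $\theta\in[0,1]$.

\subsection{A variance criterion when only the intercept is unknown}

Often the regression coefficients are known, and only the intercept $\mu$ of the target population is in doubt. Write $\eta_k=\mu+\xi_k$ with $\xi_k$ fixed.

\begin{theorem}\label{thm:known}
Use the logit link. For $k=a,b$, suppose that $\xi_k$ has the distribution of $\alpha_k+\sigma_kZ$, where $\sigma_k\ge0$, $\E Z=0$ and $\E e^{|\xi_k|}<\infty$. Suppose that $d=d_{ab}\ne0$, and put
\[
L_0=\log\frac{\E e^{\xi_b}}{\E e^{\xi_a}},\qquad L_1=\log\frac{\E e^{-\xi_a}}{\E e^{-\xi_b}} .
\]
A conflict occurs at some $\mu$ if and only if $dL_0<0$ or $dL_1<0$. The intercepts giving a conflict then form an open half-line. If $Z$ is standard normal, the condition is
\begin{equation}\label{eq:normal}
|d|<\tfrac12\,|\sigma_b^2-\sigma_a^2| .
\end{equation}
\end{theorem}

For predictors linear in $x$, the location-scale hypothesis covers elliptically distributed covariates. It also covers one covariate of any distribution, provided that its two slopes have the same sign. Appendix~\ref{app:known} shows that the hypothesis cannot be dropped, even for two independent symmetric covariates.

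\section{Example}

\subsection{How much prognostic variation a conflict needs}

The first example in \cite{Phillippo} is a logistic model with $x$ uniform on $[-1,1]$ and
\[
\eta_B=\mu-4-4x,\qquad \eta_C=\mu-3-2x .
\]
Here $\gamma_{CB}$ is uniform on $[-3,1]$, and $d_{CB}=-1$ favours $B$. At $\mu=0$ the marginal effect is $\Delta_{CB}\approx0.13$, which favours $C$.

By \eqref{eq:two}, these individual-level effects can produce a conflict exactly when the bound $r$ on the range of $\eta_C$ satisfies
\[
e^r>\frac{2+e^{-3}}{e-2}\approx2.85 .
\]
If the odds on $C$ varied by less than this factor, $B$ would win marginally at every baseline risk, although a quarter of patients do better on $C$. The actual range is $r=4$. Over all scores with at most that range, the supremum of $\Delta_{CB}$ is approximately $0.70$.

For the particular score in the example, Theorem~\ref{thm:known} gives $L_0=-1+\log\cosh2\approx0.33$. The conflict therefore occurs at all intercepts below a single switching point. With these slopes, it disappears at every intercept exactly when $|d_{CB}|\ge\log\cosh 2\approx1.33$, whereas the crossing disappears only when $|d_{CB}|\ge2$.

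\subsection{Pairwise crossing is not enough}

Take two subgroups. Suppose that the odds ratios against $a$ in these subgroups are $(1.5,0.4)$ for treatment $b$ and $(0.4,1.5)$ for treatment $c$. Treatment $a$ crosses both competitors and can beat either one. However, their equal mixture has odds ratio $0.95$ in both subgroups. By Theorem~\ref{thm:main}, $a$ is never marginally best, whatever the prevalence and prognostic factors. With the same effects on the probit scale, Theorem~\ref{thm:links}(ii) shows that $a$ can be best.

Now replace $1.5$ by $1.8$. The two subgroup values of any mixture average to $1.1$, so $a$ can be marginally best. Yet $d_{ab}+d_{ac}=\log0.72<0$ at every prevalence, so $a$ is never conditionally best.

\subsection{Some rankings are impossible under every link}

Let $x_1,x_2$ be independent fair binary covariates, and let
\[
(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(x_1,\,x_2,\,1-x_1,\,1-x_2).
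\]
Every pair of treatments crosses. Nevertheless $\pi_1+\pi_3=\pi_2+\pi_4$ for every individual, so $\bar\pi_1<\bar\pi_2<\bar\pi_3<\bar\pi_4$ is impossible. Treatment 1 is best if the score is constant on $\{x_1=0\}$ and sufficiently negative elsewhere. Treatment 4 is worst if the same is done with $\{x_2=0\}$. Hence Theorem~\ref{thm:rank}(iii) does not extend to four treatments.

\section{Interpretation}

The conditional estimand averages log odds ratios and gives all patients equal weight. When $a$ is marginally best, the proof of Theorem~\ref{thm:main} bounds its margin by weighted \emph{arithmetic} means of the odds ratios. The weights have the form $\pi(1-\pi)$, and they cannot vary between patients faster than the baseline odds do. For rare events they are proportional to the baseline odds, which is why this limit is the extreme case.

A conflict therefore has two sources, which appear separately in the threshold $\ell s+s^2/2$. The term $s^2/2$ is the gap between the arithmetic and geometric means of the odds ratios, on the log scale. It is present even if all patients have the same risk on $a$. The term $\ell s$ arises when the patients who fare worst on $b$ are also those at highest risk.

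With several treatments, $\lambda$ can be read as a lottery over the competitors of $a$. If $R_\lambda\le1$, the lottery gives every patient an event probability no higher than $a$ does. Some competitor must then do at least as well as $a$ overall, although which one depends on the population. Theorem~\ref{thm:main} shows that, for unrestricted scores, this is the only obstacle to $a$ being best.

\section{Considerations for survival outcomes}

Consider individual hazards $h_0(t)e^{\eta_k(x)}$, with cumulative hazards $H_k(t\mid x)=H_0(t)e^{\eta_k(x)}$. The $e^{\gamma_{ak}}$ are now hazard ratios, which we take to be integrable, and $R_\lambda$ is defined as in \eqref{eq:main}. The marginal survival function is $\bar S_k(t)=\E e^{-H_k(t\mid x)}$, and $\bar h_k(t)$ denotes its hazard.

\begin{proposition}\label{prop:surv}
Fix $t$ with $0<H_0(t)<\infty$.
\begin{enumerate}
\item[(i)] Some score gives $a$ the strictly highest marginal survival at $t$ if and only if no $\lambda$ has $R_\lambda\le1$ almost surely. If such a $\lambda$ exists, then $\sum_k\lambda_k\bar S_k\ge\bar S_a$ at all times.
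\item[(ii)] Let $r<\infty$. Some score in $\U_r$ with $H_a(t\mid x)\le2$ for all $x$ gives $a$ the strictly highest marginal survival at $t$ if and only if $\min_\lambda\Ex_r(R_\lambda)>1$.
\item[(iii)] If $\gamma_{ab}(x)\ge0$ and $H_b(t\mid x)\le1$ for all $x$, then $\bar h_b(t)\ge\bar h_a(t)$.
\end{enumerate}
The constants 2 and 1 cannot be increased. For (iii), this is so even without effect modification.
\end{proposition}

Section 6 of the October 2024 version of \cite{Phillippo} remarks that marginal hazards cannot cross without effect modification. This needs a restriction, since early loss of high-risk patients can itself reverse the hazards \cite{Vaupel}. Part (iii) gives the largest bound on cumulative hazard under which the remark holds.

\section{Recommendations for decision-making}

If the outcome model and target population are fully specified, both rankings can be computed directly, as advised in \cite{Phillippo}. The results here are for cases where prognostic information is incomplete. An analyst can first remove any treatment that is dominated by a mixture, which for finitely many subgroups is a linear programme. For each remaining treatment, a plausible range of baseline odds can be inserted into \eqref{eq:main}. A value at most zero shows that the treatment cannot be marginally best. A positive value is the most by which it could win.

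When the coefficients are known, Theorem~\ref{thm:known} replaces a search over intercepts by two expectations. When baseline risks are known to stay away from zero and one, Theorem~\ref{thm:rank} gives the exact answer for that range. All of these statements concern estimands, so in a Bayesian analysis they should be evaluated at each posterior draw.

\section{Discussion}

We have replaced the pairwise crossing condition by conditions that are necessary and sufficient, and have found the exact largest margin by which a treatment can win. Beyond two treatments with unrestricted prognosis, crossing alone does not decide what can happen. The answer also depends on mixtures of competitors, on the spread of baseline risk, and on the tail of the link.

The closed forms have limits. In Theorem~\ref{thm:main}, the restriction is on the score of the candidate winner, and the margin is exact when that treatment can win. For a restriction on a common reference, for links excluded by Theorem~\ref{thm:links}, and for complete rankings of four or more treatments, Theorem~\ref{thm:rank} gives an exact criterion that will generally need numerical optimisation. We have not considered costs or the sampling properties of estimated thresholds.

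\section*{Highlights}
\begin{enumerate}
\item \textbf{What is already known}\quad Marginal and conditional rankings can disagree only if individual-level effects cross.
\item \textbf{What is new}\quad We characterise the attainable marginal rankings for any number of treatments. Under the logit link, the largest winning margin is given by an expectile of a mixture of odds ratios.
\item \textbf{Potential impact}\quad Analysts can rule out a conflict, or bound its size, without knowing baseline risk in the target population.
\end{enumerate}

\appendix

\section{Proof that rare events give the largest winning margin}\label{app:main}

We prove Theorems~\ref{thm:main} and~\ref{thm:links} together. For the logit link, $f'/f=1-2F$, so $\kappa=1$ and $f'/f\ge-1$. Write $\gamma_k=\gamma_{ak}$, and let $M(U)=\min_{k\ne a}\Delta_{ak}$ when $\eta_a=U$.

We need two lemmas. Part (i) of the first is the usual attenuation argument \cite{Neuhaus,Daniel}, and part (ii) is a tangent-line form of the comparison in \cite{Mu}. The second is the standard duality between best responses and domination by mixtures, as in \cite{Pearce}.

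\begin{lemma}\label{lem:link}
Consider a log-concave link.
\begin{enumerate}
\item[(i)] For any score $U$ and any $t\ge0$, we have $\E F(U+t)\le F\big(g(\E F(U))+t\big)$.
\item[(ii)] If $\kappa<\infty$, then $F(u+y)-F(u)\le f(u)(e^{\kappa y}-1)/\kappa$ for all real $u,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $p\mapsto F(g(p)+t)$ has derivative $f(g(p)+t)/f(g(p))$, which is non-increasing by log-concavity. Jensen's inequality gives (i). Since $f'/f\le\kappa$, we have $f(u+v)\le f(u)e^{\kappa v}$ for $v\ge0$, and the reverse inequality for $v\le0$. Integrating from $0$ to $y$ gives (ii) for either sign of $y$.
\end{proof}

\begin{lemma}\label{lem:sep}
For a non-empty convex set $C\subset\R^n$,
\[
\sup_{c\in C}\min_jc_j=\min_\lambda\sup_{c\in C}\sum_j\lambda_jc_j .
\]
\end{lemma}

\begin{proof}
Let $v$ be the left side. Every $\lambda$ gives a supremum of at least $v$, which settles the case $v=\infty$. If $v<\infty$, then $C$ is disjoint from the open convex set $\{y:y_j>v\text{ for all }j\}$, so a non-zero linear functional separates them. Its coefficients are non-negative, because it is bounded below on that set. Normalising gives a $\lambda$ with $\sum_j\lambda_jc_j\le v$ on $C$.
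\end{proof}

\paragraph{Upper bound.} Suppose that $\kappa<\infty$, and that either $f'/f\ge-\kappa$ or $\U=\U_\infty$. Let $U\in\U$ have $t=M(U)>0$. By Lemma~\ref{lem:link}(i), every competitor satisfies
\begin{equation}\label{eq:shift}
\E F(U+\gamma_k)\ge F(g(\bar\pi_a)+t)\ge\E F(U+t).
\end{equation}
Apply Lemma~\ref{lem:link}(ii) with $u=U+t$ and $y=\gamma_k-t$. The density $f$ is bounded, so taking expectations gives
\[
\E\big[f(U+t)e^{\kappa\gamma_k}\big]\ge e^{\kappa t}\,\E f(U+t)\qquad\text{for all }k\ne a.
\]
Put $W=\kappa^{-1}\log f(U+t)$, which is bounded above and does not depend on $k$. If $|f'/f|\le\kappa$, then $W$ is a 1-Lipschitz function of $U$. Under either assumption, therefore, $W_n=\max(W,-n)$ is a bounded member of $\U$. Moreover,
\[
\E e^{\kappa(W_n+\gamma_k)}\ge\E e^{\kappa(W+\gamma_k)}\ge e^{\kappa t}\,\E e^{\kappa W},
\qquad \E e^{\kappa W_n}\to\E e^{\kappa W}>0 .
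\]
It follows from \eqref{eq:Lk} that $\Lambda(\U)\ge t$.

\paragraph{Lower bound.} Here we assume only that $\kappa<\infty$. By l'H\^opital's rule, $f/F\to\kappa$ at $-\infty$. Integrating $(\log F)'$ then gives
\begin{equation}\label{eq:tail}
F(\mu+y)/F(\mu)\to e^{\kappa y}\qquad\text{as }\mu\to-\infty,\text{ for each }y.
\end{equation}
Take a bounded $W\in\U$ and use the score $\mu+W\in\U$. Define $z_k(\mu)$ by $F(\mu+z_k)=\bar\pi_k$, so that $\Delta_{ak}=z_k-z_a$. Bounded convergence and Fatou's lemma give, respectively,
\[
\frac{F(\mu+z_a)}{F(\mu)}\to\E e^{\kappa W},\qquad
\liminf\frac{F(\mu+z_k)}{F(\mu)}\ge\E e^{\kappa(W+\gamma_k)} .
\]
Since $F$ is increasing, \eqref{eq:tail} implies that
\[
z_a\to\kappa^{-1}\log\E e^{\kappa W},\qquad \liminf z_k\ge\kappa^{-1}\log\E e^{\kappa(W+\gamma_k)} .
\]
There are finitely many competitors, so $\sup_{\U}M\ge\Lambda(\U)$. Together with the upper bound, this proves Theorem~\ref{thm:main}(i) and its stated extensions for finite $\kappa$.

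\paragraph{Evaluating $\Lambda(\U_r)$.} Put $\Gamma=e^{\kappa r}$. As $W$ runs over the bounded members of $\U_r$, the weight $w=e^{\kappa W}/\E e^{\kappa W}$ runs over the set $\mathcal W$ of functions satisfying
\[
\E w=1,\qquad 0<\essinf w\le\esssup w<\infty,\qquad \esssup w\le\Gamma\essinf w .
\]
This set is convex. Applying Lemma~\ref{lem:sep} to the vectors $(\E[we^{\kappa\gamma_k}])_{k\ne a}$ gives
\[
e^{\kappa\Lambda(\U_r)}=\min_\lambda\sup_{w\in\mathcal W}\E[wR],\qquad R=\sum_{k\ne a}\lambda_ke^{\kappa\gamma_k}.
\]
The inner supremum is $\Ex_{\kappa r}(R)$. This is the known dual representation of an expectile \cite{Bellini}, which also appears in sensitivity analysis \cite{Yadlowsky}. To verify it for $r<\infty$, let $z=\Ex_{\kappa r}(R)$ and $m=\essinf w$. Then
\[
\E[w(R-z)]\le m\{\Gamma\,\E(R-z)_+-\E(z-R)_+\}=0,
\]
with equality when $w$ is proportional to $\Gamma$ on $\{R>z\}$ and to $1$ elsewhere. For $r=\infty$, take $w\propto1+n\mathbf 1\{R>z\}$ with any $z<\esssup R$, and let $n\to\infty$. This proves \eqref{eq:main} and \eqref{eq:Lkr}.

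\paragraph{Necessity of $f'/f\ge-\kappa$.} Suppose that $f'(u_0)/f(u_0)<-\kappa$, and take any finite $r>0$. By log-concavity we can choose $c$ with
\[
e^{\kappa r}<c<f(u_0)/f(u_0+r).
\]
Take two equally common subgroups, with $(\eta_a,\gamma_{ab})$ equal to $(u_0,\varepsilon)$ and $(u_0+r,-c\varepsilon)$. For small $\varepsilon>0$,
\begin{align*}
2(\bar\pi_b-\bar\pi_a)&=\varepsilon\{f(u_0)-cf(u_0+r)\}+o(\varepsilon)>0,\\
2\{e^{\kappa r}\E(e^{\kappa\gamma_{ab}}-1)_+-\E(1-e^{\kappa\gamma_{ab}})_+\}&=\kappa\varepsilon(e^{\kappa r}-c)+o(\varepsilon)<0 .
\end{align*}
Thus $a$ is marginally best, although $\Lambda(\U_r)<0$ by \eqref{eq:Lkr}.

\paragraph{The case $\kappa=\infty$.} Inequality \eqref{eq:shift} still holds when $t=M(U)>0$, and it forces $\esssup\gamma_k\ge t$ for all $k\neq a$. Conversely, take the constant score $\mu$ and any $y<y'<\min_{k\ne a}\esssup\gamma_k$. Now $f/F\to\infty$, so $F(\mu+y')/F(\mu+y)\to\infty$ as $\mu\to-\infty$. For sufficiently negative $\mu$ and all $k\ne a$,
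\[
\bar\pi_k\ge\Pr(\gamma_k>y')F(\mu+y')\ge F(\mu+y).
\]
Hence $M(\mu)\ge y$, which completes the proof. \qed

\section{Proof of the thresholds for two treatments}

Exchanging events and non-events changes the signs of $\eta_a$, $\gamma$, $d$ and $\Delta$, and preserves the classes in Corollary~\ref{cor:two}. We may therefore assume $d<0$. A conflict then means $\Delta>0$, and $|d|+|\Delta|=\Delta-d$. Part (i) is Theorem~\ref{thm:main} with one competitor.

For (ii), a conflict requires $s>0$. Let $\gamma\in[m,m+s]$ and $p=(d-m)/s$. For each $z>0$, the function
\[
y\mapsto e^r(e^y-z)_+-(z-e^y)_+=(e^y-z)+(e^r-1)(e^y-z)_+
\]
is convex, so it lies below its chord on $[m,m+s]$. Its expectation can therefore only increase if $\gamma$ is replaced by the variable equal to $m+s$ with probability $p$ and to $m$ otherwise. The same follows for $\Ex_r(e^\gamma)$. Solving \eqref{eq:expectile} for this two-point variable gives
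\[
\Delta\le\log\Ex_r(e^\gamma)\le d-ps+\log\frac{1-p+pe^{r+s}}{1-p+pe^r}\le d+T(r,s).
\]
The last two inequalities are equalities for the two-point variable with the maximising $p$. If $|d|<T(r,s)$, Theorem~\ref{thm:main} then gives conflicts approaching the bound.

For $0<p<1$, the expression maximised in $T(r,s)$ equals
\[
\int_r^{r+s}\{F(\logit p+v)-p\}\,dv .
\]
For $v\geq0$ we have $\max_y\{F(y+v)-F(y)\}=\tanh(v/4)$. Concavity of $\tanh$ on $[0,\infty)$ bounds the integral by $s\tanh\{(2r+s)/8\}$.

For (iii), we use two standard facts about the standard normal law $P$ on $\R^n$ \cite{Gross,Ledoux}. First, a probability measure $\nu$ with $\log(d\nu/dP)$ Lipschitz satisfies
\[
\mathrm{KL}(\nu\,\|\,P)\le\tfrac12\,\E_\nu\big|\nabla\log(d\nu/dP)\big|^2 .
\]
Second, an $s$-Lipschitz function $\gamma$ with mean $d$ satisfies $\log\E e^{z(\gamma-d)}\le z^2s^2/2$ for all $z$.

Let $W$ be bounded and $\ell$-Lipschitz. For $0\le t\le1$, let $d\nu_t\propto e^{W+t\gamma}dP$. The first fact gives $\mathrm{KL}(\nu_t\|P)\le(\ell+ts)^2/2$. By Jensen's inequality and the second fact, every $z>0$ satisfies
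\[
z(\E_{\nu_t}\gamma-d)\le\mathrm{KL}(\nu_t\|P)+\log\E e^{z(\gamma-d)}\le\tfrac12(\ell+ts)^2+\tfrac12z^2s^2 .
\]
Optimising over $z$ gives $\E_{\nu_t}\gamma\le d+s(\ell+ts)$. Therefore
\[
\log\frac{\E e^{W+\gamma}}{\E e^W}=\int_0^1\E_{\nu_t}\gamma\,dt\le d+\ell s+s^2/2,
\]
and Theorem~\ref{thm:main}(i) gives the bound. For optimality, take $\eta_a=\mu+\ell x_1$ and $\gamma=d+sx_1$. Since $e^{-\mu}F(\mu+y)$ increases to $e^y$ as $\mu\to-\infty$, monotone convergence gives $\Delta\to d+\ell s+s^2/2$. \qed

\section{Proof of the criterion for complete rankings}

The argument for Theorem~\ref{thm:rank}(i) is the usual one for integrals of set-valued maps \cite{Aumann}. Mixing two admissible populations preserves the distribution of effects, with population membership as a further prognostic covariate. Thus $\Pi_I$ is convex. We claim that
\begin{equation}\label{eq:support}
\sup_{p\in\Pi_I}\sum_kc_kp_k=\E\sup_{u\in I}\sum_kc_kF(u+\gamma_k).
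\end{equation}
The left side is clearly at most the right. For the reverse inequality, list a countable dense subset of $I$. For each individual, let $\eta_0$ be the first listed point at which the sum is within $\varepsilon$ of its supremum. Such a point exists by continuity, and the choice is measurable. Letting $\varepsilon\to0$ proves \eqref{eq:support}. Part (i) follows, because a closed convex set is the intersection of the closed half-spaces containing it.

The ranking in (ii) is attainable exactly when $\sup_{p\in\Pi_I}\min_j(p_{j+1}-p_j)>0$. By Lemma~\ref{lem:sep} and \eqref{eq:support}, this quantity equals $\min_\lambda\E\sup_{u\in I}Q_\lambda(u)$. When $I=\R$, the inner supremum is non-negative, since $Q_\lambda(u)\to0$ as $u\to-\infty$. Its expectation is then zero exactly when it is zero almost surely.

In (iii), necessity is immediate. If the ranking is unattainable, some $\lambda$ satisfies $\lambda_1(p_2-p_1)+\lambda_2(p_3-p_2)\le0$ throughout $\Pi_I$. If $\lambda_1\ge\lambda_2$, this reads
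\[
(\lambda_1-\lambda_2)(p_2-p_1)+\lambda_2(p_3-p_1)\le0,
\]
so treatment 1 is never strictly best. Otherwise it reads
\[
\lambda_1(p_3-p_1)+(\lambda_2-\lambda_1)(p_3-p_2)\le0,
\]
so treatment 3 is never strictly worst. \qed

\section{Proof of the criterion for an unknown intercept}\label{app:known}

We use a variation-diminishing argument in the manner of Karlin \cite{Karlin}. Let $G(t)=\Pr(\xi_a\le t)-\Pr(\xi_b\le t)$. The moment assumption gives $\int e^{|t|}|G(t)|\,dt<\infty$. By Fubini's theorem,
\[
D(\mu):=\bar\pi_b-\bar\pi_a=\int f(\mu+t)G(t)\,dt,\qquad \int D(\mu)\,d\mu=\int G(t)\,dt=d .
\]
If $\sigma_a=\sigma_b$, then $\xi_b$ is distributed as $\xi_a+d$. There is then no conflict, and $L_0=L_1=d$.

Otherwise, exchange the labels if necessary so that $\sigma_b>\sigma_a$. The lines $z\mapsto\alpha_k+\sigma_kz$ meet at a point $(z_0,t_0)$. Couple the predictors through a common $Z$. Then $t_0\le\xi_a\le\xi_b$ when $Z\ge z_0$, and $\xi_b\le\xi_a\le t_0$ when $Z\le z_0$. Thus $G\ge0$ to the right of $t_0$, and $G\le0$ to its left.

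By log-concavity, the ratio $f(\mu+t)/f(\mu+t_0)$ is non-increasing in $\mu$ for $t>t_0$ and non-decreasing for $t<t_0$. Hence $J(\mu)=D(\mu)/f(\mu+t_0)$ is continuous and non-increasing. The ratio is at most $e^{|t-t_0|}$, so dominated convergence gives
\begin{align*}
J(-\infty)&=\int e^{t-t_0}G(t)\,dt=e^{-t_0}(\E e^{\xi_b}-\E e^{\xi_a}),\\
J(+\infty)&=\int e^{t_0-t}G(t)\,dt=e^{t_0}(\E e^{-\xi_a}-\E e^{-\xi_b}).
\end{align*}
These limits have the signs of $L_0$ and $L_1$. By monotonicity, the conflict set $\{\mu:dJ(\mu)<0\}$ is non-empty exactly when $dL_0<0$ or $dL_1<0$. It is not all of $\R$, since $\int D=d$, so it is then an open half-line. For standard normal $Z$, the values $L_0$ and $L_1$ are $d\pm(\sigma_b^2-\sigma_a^2)/2$, which gives \eqref{eq:normal}. \qed

\paragraph{The hypothesis cannot be dropped.} Let $x_1=\pm1$ with equal probability. Let $x_2$ be an independent centred normal variable with variance $2\log\cosh1$. Take $\xi_a=x_1$ and $\xi_b=x_2+d$, so that $L_0=L_1=d$. Since $0\le F(y)-e^y+e^{2y}\le e^{3y}$, at $d=0$ we have
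\[
D(\mu)=e^{2\mu}\{\cosh2-(\cosh1)^4\}+O(e^{3\mu})\qquad\text{as }\mu\to-\infty .
\]
The constant in braces is negative, so $D(\mu)<0$ at some $\mu$. By continuity, this persists at the same $\mu$ for small $d>0$. There is then a conflict, although $dL_0$ and $dL_1$ are both positive.

\section{Proof of the results for survival outcomes}

At time $t$, the event probability is $F(\log H_k(t\mid x))$ with $F(u)=1-\exp(-e^u)$. Here $f'/f=1-e^u$, so the link is log-concave with $\kappa=1$. The equivalence in Proposition~\ref{prop:surv}(i) is Theorem~\ref{thm:links}(i) for $\U_\infty$. If $R_\lambda\le1$, then at all times Jensen's inequality gives
\[
\sum_k\lambda_ke^{-H_k}\ge e^{-H_aR_\lambda}\ge e^{-H_a}.
\]

For (ii), let $U=\log H_a(t\mid x)\le\log2$, and suppose that $a$ is strictly best. Lemma~\ref{lem:link}(ii) gives $\E[f(U)(e^{\gamma_{ak}}-1)]>0$ for all $k\ne a$. Since $|f'/f|\le1$ on $(-\infty,\log2]$, the score $W=\log f(U)$ lies in $\U_r$. Thus $\Lambda(\U_r)>0$, which is the stated condition by \eqref{eq:Lkr}. The converse follows from the lower bound in Appendix~\ref{app:main}, whose scores have cumulative hazards tending uniformly to zero. If 2 is replaced by a larger constant, the two-subgroup counterexample in that appendix applies with $u_0$ slightly above $\log2$ and $r$ small.

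For (iii), write
\[
\bar h_k(t)=\frac{h_0(t)}{H_0(t)}\,\frac{\E[H_ke^{-H_k}]}{\E e^{-H_k}} .
\]
We have $H_a\le H_b\le1$, and $ye^{-y}$ is increasing on $[0,1]$. Passing from $a$ to $b$ therefore cannot lower the numerator or raise the denominator.

For sharpness, take any $1<y<y'$ and the constant hazard ratio $y'/y$. Let a fraction $\varepsilon$ of patients have $H_a(t\mid x)=y$, and let the rest have $H_a(t\mid x)=\varepsilon^2$. Then $H_b(t\mid x)\le y'$ for all patients, and as $\varepsilon\to0$,
\[
\frac{\bar h_b(t)}{\bar h_a(t)}\to\frac{y'e^{-y'}}{ye^{-y}}<1 .
\]
The marginal hazard ratio starts at $y'/y>1$, so for small $\varepsilon$ the hazards cross. \qed

\begin{thebibliography}{99}
\bibitem{Gail} Gail MH, Wieand S, Piantadosi S. Biased estimates of treatment effect in randomized experiments with nonlinear regressions and omitted covariates. \emph{Biometrika} 1984;71:431--444.
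\bibitem{Neuhaus} Neuhaus JM, Jewell NP. A geometric approach to assess bias due to omitted covariates in generalized linear models. \emph{Biometrika} 1993;80:807--815.
\bibitem{Daniel} Daniel R, Zhang J, Farewell D. Making apples from oranges: comparing noncollapsible effect estimators and their standard errors after adjustment for different covariate sets. \emph{Biometrical Journal} 2021;63:528--557.
\bibitem{Phillippo} Phillippo DM, Remiro-Az\'ocar A, Heath A, et al. Effect modification and non-collapsibility leads to conflicting treatment decisions: a review of marginal and conditional estimands and recommendations for decision-making. arXiv:2410.11438, 2024.
\bibitem{Chandler} Chandler C, Ishak J. Reframing population-adjusted indirect comparisons as a transportability problem: an estimand-based perspective and implications for health technology assessment. arXiv:2602.17041, 2026.
\bibitem{Jansen} Jansen JP, Campbell H, Cope S, et al. Does your cost-effectiveness model answer the question of interest? Marginal versus conditional inputs and transportability across populations. arXiv:2609.35680, 2026.
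\bibitem{Xu} Xu LH, Han Y, Friede T. Subgroup analysis in randomized controlled trials with binary outcomes: dilution and logic-respecting properties. arXiv:2606.17841, 2026.
\bibitem{Mu} Mu X, Pomatto L, Strack P, Tamuz O. Background risk and small-stakes risk aversion. arXiv:2010.08033.
\bibitem{Newey} Newey WK, Powell JL. Asymmetric least squares estimation and testing. \emph{Econometrica} 1987;55:819--847.
\bibitem{Vaupel} Vaupel JW, Yashin AI. Heterogeneity's ruses: some surprising effects of selection on population dynamics. \emph{The American Statistician} 1985;39:176--185.
\bibitem{Pearce} Pearce DG. Rationalizable strategic behavior and the problem of perfection. \emph{Econometrica} 1984;52:1029--1050.
\bibitem{Bellini} Bellini F, Klar B, M\"uller A, Rosazza Gianin E. Generalized quantiles as risk measures. \emph{Insurance: Mathematics and Economics} 2014;54:41--48.
\bibitem{Yadlowsky} Yadlowsky S, Namkoong H, Basu S, et al. Bounds on the conditional and average treatment effect with unobserved confounding factors. \emph{Annals of Statistics} 2022;50:2587--2615.
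\bibitem{Gross} Gross L. Logarithmic Sobolev inequalities. \emph{American Journal of Mathematics} 1975;97:1061--1083.
\bibitem{Ledoux} Ledoux M. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.
\bibitem{Aumann} Aumann RJ. Integrals of set-valued functions. \emph{Journal of Mathematical Analysis and Applications} 1965;12:1--12.
\bibitem{Karlin} Karlin S. \emph{Total Positivity}, Vol.\ I. Stanford University Press, 1968.
\end{thebibliography}

\end{document}
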